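\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{example}[theorem]{Example}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}{Problem}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\E}{\mathbb E}
\newcommand{\av}[1]{\langle #1\rangle}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Inf}{Inf}
\DeclareMathOperator{\dist}{dist}

\title{Heavy arithmetic progressions in zero-sum $\{-1,1\}$-sequences}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We prove a density version of Roth's discrepancy theorem for progressions of a given length. A typical case is the following. Let $\varepsilon>0$, let $k$ be large, and let $f:[n]\to\{-1,1\}$ have sum zero. If $n\ge\exp((\log k)^{C(\varepsilon)})$, then some $k$-term arithmetic progression has sum at least $k^{1/2-\varepsilon}$, and another has sum at most $-k^{1/2-\varepsilon}$. If $n\ge \exp(k^\varepsilon)$, then $k^{1/2-\varepsilon}$ can be replaced by $c(\varepsilon)\sqrt k$. The exponent $1/2$ in the first statement is best possible. The same bounds hold for the excess of a set of any fixed density.
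\end{abstract}

\section{Introduction}

Roth \cite{Ro} showed that every $f:[n]\to\{-1,1\}$ has a sum of absolute value at least $cn^{1/4}$ on some arithmetic progression, and Matou\v sek and Spencer \cite{MS} showed that this order cannot be raised; see \cite{ES,SS} for related results and problems. For progressions with a prescribed number $k$ of terms, Roth's method gives a sum of absolute value at least $c\sqrt k$ once $n$ exceeds a suitable power of $k$. The method computes a variance, so it does not say which of the two signs is in the majority.

Caro, Hansberg and Montejano \cite{CHM} asked which weights a bound on the total sum forces on the $k$-term subsequences. They proved that, for even $k$, a zero-sum $\{-1,1\}$-sequence of length at least $\max\{k,k^2/4\}$ has $k$ consecutive terms of sum zero, and they proposed to study arithmetic progressions and $\{-r,s\}$-sequences next. Sun \cite{Sun} continued in both directions. As observed in \cite{CHM}, the alternating sequence shows that no weight $t\ge2$ is forced on consecutive terms.

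Here we ask how large a weight of \emph{prescribed sign} is forced on a $k$-term progression. Equivalently, by how much must a set of density $\alpha$ exceed $\alpha k$ on some such progression? This question is to Roth's theorem what Szemer\'edi's theorem is to van der Waerden's. Szemer\'edi's theorem answers it when $n$ is enormous \cite{Go}. For $n$ at most exponential in $k$, we know of no published bound comparable to Roth's.

A two-sided discrepancy bound need not have a one-sided counterpart. This is familiar for graphs (see \cite{BS}), and it also happens for progressions in $\mathbb F_p^2$, with $p$ an odd prime. The function $-\bigl(\frac{x^2-y}{p}\bigr)$ equals $\pm1$ off a parabola and has sum zero, yet its sum on every line is at most $1$. Thus a proof has to use a property of the integers that $\mathbb F_p^2$ lacks. By Example \ref{ex:real}, it also has to use more about $f$ than its size.

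In Theorem \ref{thm:main} we prove the following. Let $\varepsilon>0$, let $k$ be large, and let $A\subseteq[n]$ have density $\alpha\in[\varepsilon,1-\varepsilon]$. Then there is a $k$-term progression $P\subseteq[n]$ with
\[
|A\cap P|-\alpha k\ \ge\
\begin{cases}
k^{1/2-\varepsilon}, &\text{if } n\ge \exp((\log k)^{C(\varepsilon)}),\\
c(\varepsilon)\sqrt k, &\text{if } n\ge\exp(k^\varepsilon).
\end{cases}
\]
Together with Proposition \ref{prop:sharp}, this locates the transition. An excess $k^\theta$ is forced at a length quasi-polynomial in $k$ if $\theta<1/2$, while for $\theta>1/2$ it needs a length exponential in a power of $k$. We do not reach polynomial length, and we leave this as Conjecture \ref{conj}.

Sections \ref{sec:light}--\ref{sec:approx} show that a bounded sequence without heavy progressions is locally close to a sum of periodic sequences. As is usual in one-sided problems, we use a third moment. The main step is the inequality of Theorem \ref{thm:res}, which bounds the contribution of the minor arcs to all three-point patterns together. Section \ref{sec:tree} shows that a nearly two-valued sum of periodic sequences is nearly constant on residue classes of moderate modulus. Section \ref{sec:main} combines these facts, and Section \ref{sec:last} gives two applications and some problems. Borrowed ideas are credited where they are used.

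\section{Sequences without heavy progressions}\label{sec:light}

We write $[n]=\{1,\dots,n\}$, and call $f(Y)=\sum_{y\in Y}f(y)$ the \emph{weight} of $Y$. We put $e(\theta)=e^{2\pi i\theta}$, and $\|\theta\|$ is the distance from $\theta$ to $\Z$. Functions on $[n]$ are extended to $\Z$ with period $n$. A \emph{frequency} is an element $\xi$ of $\frac1n\Z/\Z$, and $\hat f(\xi)=\E_{x\in[n]}f(x)e(-\xi x)$. Norms of functions of $x$ are averages, and norms of functions of $\xi$ are sums.

Throughout, $0<\varepsilon\le1/10$ is fixed and $k$ is large in terms of $\varepsilon$. Constants in $O(\cdot)$ and $\ll$ depend only on $\varepsilon$, unless indicated otherwise.

Let $1\le K\le\sqrt k$ and $\eta=K/k$. We call $f:[n]\to[-1,1]$ \emph{$K$-light} if $f([n])=0$ and $f(P)\le K$ for every $k$-term progression $P\subseteq[n]$.

\begin{lemma}\label{lem:long}
Let $f$ be $K$-light. Every progression $Q\subseteq[n]$ with $|Q|\ge k^2$ satisfies $f(Q)\le2\eta|Q|$. If $[n]$ is partitioned into such progressions, and $F$ equals the mean of $f$ on each part, then $\|F\|_1\le4\eta$.
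\end{lemma}

\begin{proof}
Cutting $Q$ into pieces of $k$ terms gives $f(Q)\le\eta|Q|+k\le2\eta|Q|$. Hence $F\le 2\eta$, and $F$ has mean zero.
\end{proof}

Put $\Lambda=1$ if $n\ge\exp(k^\varepsilon)$, and $\Lambda=k^{\varepsilon/9}$ otherwise.

\begin{lemma}\label{lem:fourier}
If $f$ is $K$-light and $n\ge k^9$, then
\[
\|\hat f\|_\infty\le5\eta\qquad\text{and}\qquad
\|\hat f\|_2\|\hat f\|_3\|\hat f\|_6\ll\Lambda\,\eta\, k^{-\varepsilon/9}.
\]
\end{lemma}

\begin{proof}
Consider frequencies $\xi_1,\dots,\xi_t$, where $t\le k$ and $n\ge k^{6t+3}$. By Dirichlet's theorem, some $1\le d\le k^{6t}$ has $\|d\xi_j\|\le k^{-6}$ for all $j$. Partition $[n]$ into progressions of difference $d$ and length between $k^2$ and $2k^2$, and take $F$ as in Lemma \ref{lem:long}. If $\xi$ is a combination of the $\xi_j$ with coefficients in $\{-1,0,1\}$, then $e(\xi x)$ varies by at most $k^{-2}$ on each part. Therefore
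\begin{equation}\label{eq:fF}
|\hat f(\xi)-\hat F(\xi)|\le2k^{-2}.
\end{equation}
The case $t=1$ gives $\|\hat f\|_\infty\le5\eta$. As $\|\hat f\|_2\le1$, we get $\|\hat f\|_3\ll\eta^{1/3}$ and $\|\hat f\|_6\ll\eta^{2/3}$. This suffices if $n<\exp(k^\varepsilon)$.

For $n\ge\exp(k^\varepsilon)$ we argue as in Chang's lemma \cite{Ch}. A set of frequencies is \emph{dissociated} if no nontrivial combination with coefficients in $\{-1,0,1\}$ vanishes. For such a set $Y$ and $p\ge2$, the dual form of Rudin's inequality \cite[Section 4.5]{TV} states that $\sum_{\xi\in Y}|\hat F(\xi)|^2\ll p\|F\|_{p/(p-1)}^2$. For our functions $F$ and $p=\log k$, the right side is $O(\eta^2\log k)$, because $|F|\le1$, $\|F\|_1\le4\eta$ and $\eta\ge1/k$.

Let $\Xi=\{\xi:|\hat f(\xi)|\ge\eta k^{-\varepsilon/3}\}$ and $t=\lfloor k^{3\varepsilon/4}\rfloor$. By \eqref{eq:fF}, a dissociated subset of $\Xi$ of size $t$ would give $tk^{-2\varepsilon/3}\ll\log k$, which is false. So a maximal dissociated subset has fewer than $t$ elements, and its $\{-1,0,1\}$-combinations cover $\Xi$. For the corresponding $F$ we obtain $\sum_{\Xi}|\hat f|^2\le4\|F\|_2^2\le16\eta$. Hence
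$\|\hat f\|_3^3\le\eta k^{-\varepsilon/3}+80\eta^2\ll\eta k^{-\varepsilon/3}$, as required.
\end{proof}

\section{Counting resonant frequencies}\label{sec:res}

From now on,
\[
\gamma=\varepsilon/36,\qquad R=\lceil15/\gamma\rceil+1,\qquad D=k^{3R+2},\qquad n\ge D^3.
\]
A frequency $\zeta$ is \emph{minor} if $\|a\zeta\|>n^{-1/2}$ for all integers $1\le a\le D$. A \emph{resonance} consists of frequencies $\xi_1,\xi_2,\xi_3$ and nonzero integers $u_1,u_2,u_3\in[-k,k]$ such that
\[
u_1+u_2+u_3=0,\qquad \|\xi_1+\xi_2+\xi_3\|\le\frac{k^\gamma}n,\qquad
\|u_i\xi_j-u_j\xi_i\|\le\frac{2k^{1+\gamma}}n\quad\text{for all }i,j.
\]
The definition is symmetric in the three indices. Given $\xi_1$, there are $O(k^2)$ choices for the $u_i$, then $O(k^{1+\gamma})$ for $\xi_2$, and then $O(k^\gamma)$ for $\xi_3$. Thus
\begin{equation}\label{eq:trivial}
\text{a frequency occupies a given position in at most $k^4$ resonances.}
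\end{equation}
Form a graph on the frequencies by joining two of them if they occur in a common resonance. Near a minor vertex of this graph, \eqref{eq:trivial} can be greatly improved.

\begin{lemma}\label{lem:local}
Let $\rho\ge0$ be supported on a set $Y$ of frequencies, all at graph distance at most $R$ from a minor frequency $\zeta$. Then
\[
\sum_{\rm resonances}\rho(\xi_1)\rho(\xi_2)\rho(\xi_3)\le k^{1+3\gamma}\|\rho\|_2\|\rho\|_3\|\rho\|_6 .
\]
\end{lemma}

\begin{proof}
Regard $\zeta$ as a number in $[0,1)$, and let $\xi\in Y$. Composing the relations along a path from $\zeta$ to $\xi$, we find integers $a,c$ with $1\le|a|,c\le k^R$ and $\|c\xi-a\zeta\|\le Rk^{R+1}/n$. So, for some integer $b$,
\begin{equation}\label{eq:label}
\Bigl\|\xi-\frac{a\zeta+b}c\Bigr\|\le\frac{k^{R+2}}n.
\end{equation}
Fix one such choice, and call $(a/c,b/c)\in\Q\times(\Q/\Z)$ the \emph{label} of $\xi$. Consider a resonance in $Y$, with labels $v_1,v_2,v_3$.

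\medskip\noindent
\emph{Claim 1: $v_1+v_2+v_3=0$, and $u_iv_j=u_jv_i$ for all $i,j$.}

Let $t_1,t_2,t_3\in[-k,k]$ be integers with $\|\sum t_i\xi_i\|\le k^2/n$. Write $\sum t_iv_i=(a/c,b/c)$, where $1\le c\le k^{3R}$ and $|a|\le3k^{3R+1}\le D$. By \eqref{eq:label}, $\|(a\zeta+b)/c\|\le4k^{R+3}/n$. Hence $\|a\zeta\|\le4k^{4R+3}/n\le n^{-1/2}$, and $a=0$ because $\zeta$ is minor. Now $\|b/c\|<1/c$, so $\sum t_iv_i=0$. This proves the claim.

\medskip
Let $c_i$ be the order of the image of $v_i$ in $(\Q/\Z)^2$, and write the first coordinate of $v_i$ as $a_i/c_i$. Then $a_i$ is an integer and $1\le|a_i|,c_i\le k^R$. Since the labels add up to zero, the largest exponent of any prime in $c_1,c_2,c_3$ occurs at least twice. Consequently
\[
c_1=c_0q_2q_3,\qquad c_2=c_0q_1q_3,\qquad c_3=c_0q_1q_2,
\]
with $q_1,q_2,q_3$ pairwise coprime. From $u_1v_2=u_2v_1$ we get $c_2\mid u_1c_1$, and so $q_1\mid u_1$. By symmetry, we can write
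\[
u_i=tq_iz_i,\qquad 1\le t\le k,\qquad \gcd(z_1,z_2,z_3)=1.
\]

\noindent
\emph{Claim 2: $z_i\mid a_i$ and $\gcd(tz_i,c_0)=\gcd(t,c_0)$ for each $i$.}

The first coordinates in $u_iv_j=u_jv_i$ give $z_ia_j=z_ja_i$. So $(a_1,a_2,a_3)$ is an integer multiple of the primitive vector $(z_1,z_2,z_3)$. Next, $q_1v_2$ and $q_2v_1$ both have order $c_0q_3$ in $(\Q/\Z)^2$, and $tz_1(q_1v_2)=tz_2(q_2v_1)$. Comparing orders gives $\gcd(tz_1,c_0q_3)=\gcd(tz_2,c_0q_3)$, and hence $\gcd(tz_1,c_0)=\gcd(tz_2,c_0)$. The three numbers $\gcd(tz_i,c_0)$ are therefore equal, and their greatest common divisor is $\gcd(t,c_0)$. This proves the claim.

\medskip
Divide the resonances in $Y$ into $O(\log^3k)$ classes according to the powers of two $Z_i$ with $Z_i\le|z_i|<2Z_i$. Fix a class, and let $d_i$ be the largest number of its members that have the same $\xi_i$.

\medskip\noindent
\emph{Claim 3: If $\{i,j,l\}=\{1,2,3\}$, then $d_i\le k^{1+2\gamma+o(1)}\dfrac{Z_l}{Z_i}\Bigl(1+\dfrac{Z_j}{Z_i}\Bigr)$.}

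We may take $(i,j,l)=(1,2,3)$. Fix $\xi_1$, and with it $v_1,a_1,c_1$. By the divisor bound, there are $k^{o(1)}$ choices for $c_0,q_2,q_3,z_1$. We have
\[
q_1z_1+q_2z_2+q_3z_3=0 .
\]
The number $g=\gcd(q_2,z_1)$ is coprime to $q_3$, so it divides $z_3\neq0$. This leaves $O(Z_3/g)$ choices for $z_3$. After that $z_2$ is determined modulo $|z_1|/g$, so it has $O(1+gZ_2/Z_1)$ choices. Thus there are $O(Z_3(1+Z_2/Z_1))$ pairs $(z_2,z_3)$, and each pair determines $q_1$.

Now fix $t$ as well, so that all $u_i$ and $c_i$ are known. Let $v$ be the difference of two possible labels $v_2$. Then $u_1v=0$, so $v\in\{0\}\times(\Q/\Z)$. As $-v$ is the difference of the corresponding labels $v_3$, the order of $v$ divides
\[
\gcd(u_1,c_2,c_3)=q_1\gcd(tz_1,c_0)=q_1\gcd(t,c_0).
\]
So at most $q_1\gcd(t,c_0)$ labels $v_2$ are possible. Two possible frequencies $\xi_2,\xi_2'$ with the same label satisfy $|u_1|\,\|\xi_2-\xi_2'\|<1/2$, by \eqref{eq:label}. Hence
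\[
|u_1|\,\|\xi_2-\xi_2'\|=\|u_1(\xi_2-\xi_2')\|\le4k^{1+\gamma}/n.
\]
Each label therefore accounts for $O(k^{1+\gamma}/|u_1|)$ frequencies $\xi_2$. Finally, $\xi_3$ has $O(k^\gamma)$ choices. The claim follows, since
\[
\sum_{t\le k}q_1\gcd(t,c_0)\,\frac{k^{1+2\gamma}}{tq_1|z_1|}\le\frac{k^{1+2\gamma+o(1)}}{Z_1}.
\]

By symmetry, assume that $Z_3\le Z_1\le Z_2$. Up to a factor $k^{1+2\gamma+o(1)}$, Claim 3 bounds $d_1,d_2,d_3$ by
\[
\frac{Z_2Z_3}{Z_1^2},\qquad\frac{Z_3}{Z_2},\qquad\frac{Z_1Z_2}{Z_3^2},
\]
respectively. By H\"older's inequality, the class contributes at most
\[
d_1^{1/6}d_2^{1/2}d_3^{1/3}\|\rho\|_6\|\rho\|_2\|\rho\|_3,
\]
and the powers of $Z_1,Z_2,Z_3$ cancel. Summing over the classes completes the proof.
\end{proof}

We pass to arbitrary supports by growing balls, as in \cite{LR}.

\begin{theorem}\label{thm:res}
Let $\rho\ge0$ be a function on the frequencies with $\|\rho\|_2\le1$. The sum of $\rho(\xi_1)\rho(\xi_2)\rho(\xi_3)$ over the resonances that contain a minor frequency is at most
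\[
k^{1+\varepsilon/9}\|\rho\|_2\|\rho\|_3\|\rho\|_6+k^{-2}.
\]
\end{theorem}

\begin{proof}
We may assume $\rho\ne0$. Let $\Gamma=\{\xi:\rho(\xi)\ge k^{-7}\}$. By \eqref{eq:trivial} and the Cauchy--Schwarz inequality, the resonances not contained in $\Gamma$ contribute at most $3k^{-3}$. Put $\sigma=\|\rho\|_2\|\rho\|_3\|\rho\|_6$, and define a probability measure by
\[
\mu(\xi)=\sum_{j\in\{2,3,6\}}\frac{\rho(\xi)^j}{j\,\|\rho\|_j^j}.
\]
Then $\mu\ge k^{-15}$ on $\Gamma$. The weighted inequality of arithmetic and geometric means gives $\|\rho1_Y\|_2\|\rho1_Y\|_3\|\rho1_Y\|_6\le\sigma\mu(Y)$ for every set $Y$.

We delete the elements of $\Gamma$ in stages. While a minor $\zeta$ remains, let $Y_r$ be the set of remaining elements at distance at most $r$ from $\zeta$. By the choice of $R$, some $0\le r<R$ has $\mu(Y_{r+1})\le k^\gamma\mu(Y_r)$. A resonance among the remaining elements that meets $Y_r$ lies in $Y_{r+1}$. By Lemma \ref{lem:local}, these resonances contribute at most $k^{1+4\gamma}\sigma\mu(Y_r)$. Delete $Y_r$ and continue. The deleted sets are disjoint, and at the end no minor frequency remains. So the total is at most $k^{1+4\gamma}\sigma$.
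\end{proof}

\section{Approximation by sums of periodic sequences}\label{sec:approx}

Let $\Omega$ be a finite product of finite probability spaces. Every real function on $\Omega$ has a unique orthogonal decomposition $G=\sum_TG_T$, where $G_T$ depends only on the coordinates $x_T$ indexed by $T$ and has mean zero in each of them. The \emph{degree} of $G$ is the largest $|T|$ with $G_T\ne0$. We write $\partial_SG=\sum_{T\supseteq S}G_T$.

The next lemma is a case of hypercontractivity for global functions \cite{KLLM,KLM}. We include its short proof.

\begin{lemma}\label{lem:hyper}
$\E\bigl(\sum_T8^{-|T|}G_T\bigr)^6\le\sum_S\E_{x_S}\|\partial_SG(x_S,\cdot)\|_2^6$.
\end{lemma}

\begin{proof}
Let $a$ be a vector and $X$ a random vector of mean zero in a real Hilbert space. Expand $\|a+X/8\|^6$. The linear term has mean zero, and $\sum_{j\ge2}\binom6j=57<64$. Hence
\begin{equation}\label{eq:hilbert}
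\E\|a+X/8\|^6\le\|a\|^6+\|a\|^4\,\E\|X\|^2+\E\|X\|^6\le(\|a\|^2+\E\|X\|^2)^3+\E\|X\|^6 .
\end{equation}
We use induction on the number of coordinates, the case of none being trivial. Choose a coordinate $j$, and put $G''=\partial_{\{j\}}G$ and $G'=G-G''$. The induction hypothesis, applied to $G'+G''/8$ for each fixed $x_j$, bounds the left side by
\[
\sum_{S\not\ni j}\E_{x_S}\E_{x_j}\bigl\|\partial_SG'(x_S,\cdot)+\tfrac18\partial_SG''(x_S,x_j,\cdot)\bigr\|_2^6 .
\]
Apply \eqref{eq:hilbert} to the mean over $x_j$. Its two terms give the summands indexed by $S$ and $S\cup\{j\}$.
\end{proof}

We take residues to coprime moduli as coordinates, as in \cite{IW,GS}. Let $2\le y\le D$, and let $m\ge1+\log D/\log y$ be an integer. For a prime $p\le D$, let $p^*$ be its largest power not exceeding $D$. Put $M_0=\prod_{p\le y}p^*$, and let $M_1,M_2,\dots$ be the numbers $p^*$ with $y<p\le D$. Write $M_S=\prod_{i\in S}M_i$. Every positive integer up to $D$ divides some $M_S$ with $|S|\le m$.

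Give $\Omega=\prod_i\Z/M_i\Z$ the uniform measure, and regard functions on $\Omega$ as functions on $\Z$. Those of degree at most $m$ are spanned by the characters $e(\theta x)$ with $\theta\in\Theta$, where $\Theta$ is the union of the groups $\frac1{M_S}\Z/\Z$ with $|S|\le m$.

The interval $[n]$ may be much shorter than $|\Omega|$, so we use windows with limited independence. Put
\[
\ell=m^{14},\qquad W=D^{y+3\ell},\qquad\text{and assume that } n\ge W^{10}.
\]
Let $\nu$ be the law of $U+\sum_{|S|\le\ell}U_S$. Here the summands are independent, $U$ is uniform on $[k^2\max_{|S|\le\ell}M_S]$, and $U_S$ is uniform on $\{0,\dots,M_S-1\}$. Then $\nu$ is supported in $[1,W]$, and it is uniform modulo each $M_S$ with $|S|\le\ell$. Let $\nu_z(x)=\nu(x-z)$. A function of degree at most $\ell$ has the same mean under $\nu_z$ as on $\Omega$. In particular, the characters indexed by $\Theta$ are orthonormal in $L^2(\nu_z)$.

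Let $f$ be $K$-light. Let $g_z$ be its orthogonal projection, in $L^2(\nu_z)$, onto the functions of degree at most $m$, and put
\[
\Delta(z)=\E_{\nu_z}(f-g_z)^2=\E_{\nu_z}f(f-g_z),\qquad \beta(z)=\E_{\nu_z}f .
\]

\begin{lemma}\label{lem:window}
The following assertions hold.
\begin{enumerate}
\item[(i)] If $0\le z\le n-W$ and $|S|\le\ell$, the $\nu_z$-mean of $f$ on each class modulo $M_S$ is at most $2\eta$.
\item[(ii)] If $|S|\le m$, the $\nu_z$-mean of $(f-g_z)^2$ on each class modulo $M_S$ is at most $25^m$.
\item[(iii)] $\E_{\nu_z}g_z^6\le2^{23m}$.
\end{enumerate}
\end{lemma}

\begin{proof}
In (i), $\nu_z$ is a mixture of uniform measures on subintervals of $[n]$. Each of them meets the class in at least $k^2$ points, so Lemma \ref{lem:long} applies.

Write $G=g_z$. For $|T|\le m$ we have $G_T=\sum_{V\subseteq T}(-1)^{|T\setminus V|}\E_{\nu_z}[f\mid x_V]$. It follows that, for $|S|\le m$ and fixed $x_S$,
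\[
\partial_SG(x_S,\cdot)=\sum_{V\subseteq S}(-1)^{|S\setminus V|}\Pi_V .
\]
Here $\Pi_V$ is the projection of $f$ onto the functions of degree at most $m-|S|$ in the coordinates outside $S$, taken with respect to $\nu_z$ conditioned on $x_V$. Under that measure, any $2m$ of these coordinates are independent and uniform. Hence $\|\Pi_V\|_2\le1$, and
\begin{equation}\label{eq:deriv}
\|\partial_SG(x_S,\cdot)\|_2\le2^m .
\end{equation}
Now $G$ is the sum, over $V\subseteq S$, of the averages of $\partial_VG$ over the coordinates in $S\setminus V$. So $\|G(x_S,\cdot)\|_2\le4^m$, which gives (ii).

For (iii), apply Lemma \ref{lem:hyper} to $\sum_T8^{|T|}G_T$. For fixed $x_S$, the functions $G_T(x_S,\cdot)$ with $T\supseteq S$ are orthogonal. Thus \eqref{eq:deriv} gives
\[
\E G^6\le8^{6m}2^{4m}\sum_S\|\partial_SG\|_2^2\le2^{23m}\|G\|_2^2\le2^{23m}.
\]
Since $6m\le\ell$, the mean under $\nu_z$ is the same.
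\end{proof}

\begin{theorem}\label{thm:approx}
If $f$ is $K$-light and $n\ge W^{10}$, there is an integer $0\le z\le n-W$ with
\[
\Delta(z)+|\beta(z)|\ll5^m\Lambda K/\sqrt k .
\]
\end{theorem}

\begin{proof}
Define
\[
h(x)=\sum_z\nu(x-z)\bigl(f(x)-g_z(x)\bigr).
\]
With $\tilde\nu(\theta)=\sum_x\nu(x)e(\theta x)$, expanding $g_z$ in characters shows that $h$ has period $n$ and that
\[
\hat h(\xi)=\Bigl(1-\sum_{\theta\in\Theta}|\tilde\nu(\xi-\theta)|^2\Bigr)\hat f(\xi).
\]
By Bessel's inequality, the factor in parentheses lies in $[0,1]$. If $\xi$ is not minor, it is within $n^{-1/2}$ of some $\theta\in\Theta$, and then the factor is at most $20W^2/n$. Hence
\begin{equation}\label{eq:h}
|\hat h|\le|\hat f|,\qquad\text{and}\qquad|\hat h(\xi)|\le n^{-1/2}|\hat f(\xi)|\quad\text{if $\xi$ is not minor.}
\end{equation}

Fix a nonzero smooth function $\psi\ge0$ supported in $[1/10,1/3]$. For a function $X$ of $(a,d)\in\Z^2$, put
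\[
\av X=\sum_{a,d}w(a,d)X(a,d),\qquad w(a,d)=\frac k{n^2}\,\psi\Bigl(\frac an\Bigr)\psi\Bigl(\frac{kd}n\Bigr).
\]
Then $1\ll\av1\ll1$, and Poisson summation gives, for every $J\ge0$,
\begin{equation}\label{eq:decay}
\av{e(\theta a+\theta'd)}\ll_J(1+n\|\theta\|)^{-J}(1+n\|\theta'\|/k)^{-J}.
\end{equation}
On the support of $w$, the points $a_i=a+id$ with $i\in[k]$ form a progression in $[n/10,2n/3]$. Let
\[
\Phi=\sum_{i=1}^kf(a_i),\qquad\Psi=\sum_{i=1}^kh(a_i).
\]
Since $K-\Phi\ge0$ there, the Cauchy--Schwarz inequality gives
\begin{equation}\label{eq:CS}
\av{(K-\Phi)\Psi}^2\le\av{K-\Phi}\,\av{(K-\Phi)\Psi^2}.
\end{equation}
We estimate the moments that occur in \eqref{eq:CS}.

\medskip\noindent
\emph{First moments.} The Fourier coefficients of $f$, $h$ and $\beta$ are at most $5\eta$ in modulus. By \eqref{eq:decay}, $\av{f(a_i)}$, $\av{h(a_i)}$ and $\av{\beta(a_i)}$ are $O(\eta)$. Also $\beta(a_i)\le2\eta$, by Lemma \ref{lem:window}(i). Therefore
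\begin{equation}\label{eq:first}
\av\Phi\ll K,\qquad\av\Psi\ll K,\qquad\av{|\beta(a_i)|}\ll\eta .
\end{equation}

\noindent
\emph{Second moments.} If $\phi$ has period $n$ and $\|\phi\|_2\le1$, then
\begin{equation}\label{eq:pair}
\av{\phi(a_i)h(a_j)}\ll k^{-3}\qquad(i\ne j).
\end{equation}
Indeed, expand $\phi$ and $h$ in frequencies $\xi$ and $\xi'$. If $\|\xi+\xi'\|\le k/n$ and $\|i\xi+j\xi'\|\le k^2/n$, then $\xi'$ is not minor. So, by \eqref{eq:h} and \eqref{eq:decay}, every term is
$O\bigl(k^{-3}|\hat\phi(\xi)\hat f(\xi')|(1+n\|\xi+\xi'\|)^{-2}\bigr)$. Summing with the Cauchy--Schwarz inequality gives \eqref{eq:pair}.

The marginal $w_i(x)=\sum_dw(x-id,d)$ is supported in $[n]$, is $O(1/n)$, and has Lipschitz constant $O(1/n^2)$. Thus $\av{h(a_i)^2}\ll1$, and
\[
\av{f(a_i)h(a_i)}=\sum_z\E_{\nu_z}\bigl[w_if(f-g_z)\bigr]=\av{\Delta(a_i)}+O(W/n).
\]
With \eqref{eq:pair}, this yields
\begin{equation}\label{eq:second}
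\av{\Psi^2}\ll k,\qquad\av{\Phi\Psi}=\sum_i\av{\Delta(a_i)}+O(1).
\end{equation}

\noindent
\emph{Third moment.} We claim that
\begin{equation}\label{eq:third}
\av{\Phi\Psi^2}=\sum_{i,j,l}\av{f(a_i)h(a_j)h(a_l)}\ll(25^m+\Lambda)\,kK .
\end{equation}

\noindent
\emph{Case 1: $i\in\{j,l\}$.} The terms with $i=j=l$ contribute $O(k)$. The others contribute $O(1)$, by \eqref{eq:pair} with $\phi=fh$.

\medskip\noindent
\emph{Case 2: $j=l\ne i$.} Put $u=i-j$. The term equals $\sum_xV(x)h(x)^2$, where
\[
V(x)=\sum_dw(x-jd,d)f(x+ud)
\]
is supported in $[n]$. Cut the range of $d$ into blocks of length $k^2$. On a block, $w$ varies by $O(k^4/n^3)$. So Lemma \ref{lem:long} bounds $V(x)$ from above by $O(\eta/n)$. As $\sum_xV(x)=\av{f(a_i)}=O(\eta)$, we get $\sum_x|V(x)|\ll\eta$.

Shifting $d$ shows that $V(x+ut)-V(x)\ll kW/n^2$ for integers $|t|\le W$. Thus, on the support of any $\nu_z$, the function $|V|$ is within $O(kW/n^2)$ of a nonnegative function of period $|u|\le D$. By convexity and Lemma \ref{lem:window}(ii),
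\[
\sum_x|V(x)|h(x)^2\le\sum_z\E_{\nu_z}\bigl[|V|(f-g_z)^2\bigr]\le25^m\Bigl(\sum_x|V(x)|+O(kW/n)\Bigr)\ll25^m\eta .
\]
This case contributes $O(25^mkK)$.

\medskip\noindent
\emph{Case 3: $i,j,l$ are distinct.} Expand the three functions in frequencies $\xi_1,\xi_2,\xi_3$, and put
\[
\theta=\xi_1+\xi_2+\xi_3,\qquad\theta'=i\xi_1+j\xi_2+l\xi_3 .
\]
When one frequency is fixed, the map from the other two to $(\theta,\theta')$ is at most $k$-to-one. So the sum over those two of the right side of \eqref{eq:decay}, with $J=2$, is $O(k^2)$. The product of the three Fourier coefficients is at most $|\hat f(\xi_1)|^2+|\hat f(\xi_2)|^2$ in modulus. Taking $J\ge2+5/\gamma$, we see that the terms with $\|\theta\|>k^\gamma/n$ or $\|\theta'\|>k^{1+\gamma}/n$ contribute $O(k^{-3})$ for each $(i,j,l)$.

Each remaining term gives a resonance with $(u_1,u_2,u_3)=(j-l,\,l-i,\,i-j)$. For example, $u_1\xi_2-u_2\xi_1=\theta'-l\theta$. A given $(u_1,u_2,u_3)$ arises from at most $k$ triples $(i,j,l)$. By \eqref{eq:trivial} and \eqref{eq:h}, the terms in which $\xi_2$ is not minor contribute $O(k^5n^{-1/2})=O(1)$. By Theorem \ref{thm:res} with $\rho=|\hat f|$ and Lemma \ref{lem:fourier}, the others contribute $O(\Lambda k^2\eta)=O(\Lambda kK)$. This proves \eqref{eq:third}.

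\medskip
Insert \eqref{eq:first}, \eqref{eq:second} and \eqref{eq:third} into \eqref{eq:CS}. We obtain $\av{\Phi\Psi}\ll K^2+5^m\Lambda K\sqrt k$. As $K\le\sqrt k$, it follows that
\[
\sum_{i=1}^k\av{\Delta(a_i)+|\beta(a_i)|}\ll5^m\Lambda K\sqrt k .
\]
So one of the points $a_i$ can serve as $z$.
\end{proof}

\section{Decomposition into classes of almost constant value}\label{sec:tree}

In this section, $\Omega$ is any finite product of finite probability spaces. The \emph{influence} of a coordinate $i$ is
\[
\Inf_i(G)=\|\partial_{\{i\}}G\|_2^2=\tfrac12\E(G(x)-G(x'))^2,
\]
where $x'$ is obtained from $x$ by resampling $x_i$. If $G$ has degree at most $m$, then $\sum_i\Inf_i(G)\le m\Var G$. We need two known results about the uniform cube.

\begin{theorem}[Kindler--Safra, in the form of {\cite[Theorem 1.6]{KK}}]\label{thm:KS}
There is an absolute constant $C_0\ge1$ with the following property. Let $F:\{0,1\}^N\to\{0,1\}$ and $d\ge1$. If $\|F-G\|_2^2\le\delta\le2^{-C_0d}$ for some $G$ of degree at most $d$, then $\|F-H\|_2^2\le2\delta$ for some $\{0,1\}$-valued $H$ of degree at most $d$.
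\end{theorem}

\begin{theorem}\label{thm:OSSS}
A function $H:\{0,1\}^N\to\{0,1\}$ of degree at most $d$, where $d\ge1$, has a coordinate of influence at least $\Var H/(2d^4)$.
\end{theorem}

The latter combines two facts. By a result of Nisan and Smolensky (see \cite{BW}), $H$ has a decision tree of depth at most $2d^4$. By \cite{OSSS}, some influence is at least the variance divided by the depth.

The next two lemmas carry this over to $\Omega$, with no dependence on the sizes of the factors. Passing to random subcubes is an idea used in \cite{DFH}, and splitting on influential coordinates is used in \cite{Ha}.

\begin{lemma}\label{lem:inf}
Let $v>0$, and let $m$ be large in terms of $v$. Suppose that $G$ has degree at most $m$, that $\Var G\ge v$, and that $\E\dist(G,\{0,1\})^2\le m^{-22C_0m}$. Then $\Inf_i(G)\ge m^{-10}$ for some $i$.
\end{lemma}

\begin{proof}
Put $\delta=m^{-22C_0m}$, and round $G$ to a $\{0,1\}$-valued $F$ with $\|F-G\|_2^2\le\delta$. Then $\Var G\le1$ and $\Var F\ge v/2$. Choose $B=2^b$ with $m^{10}\le B<2m^{10}$. For each coordinate, sample a list of $B$ independent values, indexed by $\{0,1\}^b$. Let $\omega$ be the collection of lists. Evaluating $F$ and $G$ at entries of the lists gives functions $F_\omega,G_\omega$ on a cube, with $b$ bits for each coordinate. The degree of $G_\omega$ is at most $mb$.

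We have $\E_\omega\|F_\omega-G_\omega\|_2^2\le\delta$ and
\[
\E_\omega\Var F_\omega=\sum_{T\ne\emptyset}(1-B^{-|T|})\|F_T\|_2^2\ge v/4 .
\]
As $\Var F_\omega\le1/4$, with probability at least $v/4$ we have both $\Var F_\omega\ge v/8$ and $\|F_\omega-G_\omega\|_2^2\le\sqrt\delta$. Call such an $\omega$ good. Since $\sqrt\delta\le2^{-C_0mb}$, Theorem \ref{thm:KS} then gives a $\{0,1\}$-valued $H$ of degree at most $mb$, with $\Var H\ge v/10$ and $\|H-G_\omega\|_2^2\le6\sqrt\delta$. By Theorem \ref{thm:OSSS}, resampling the $b$ bits of some coordinate changes $H$ with probability at least $v/(10(mb)^4)$.

Let $\phi_i(x,x_i')=\min\{1,(G(x)-G(x'))^2\}$ and $\tau_i=\E\phi_i$. Then $\tau_i\le2\Inf_i(G)$ and $\sum_i\tau_i\le2m$. Let $J_i(\omega)$ be the mean of $\phi_i$ when $x$ and $x_i'$ are drawn from the lists. If $H$ differs at the two points and $G_\omega$ is within $1/4$ of $H$ at both, then $\phi_i\ge1/4$. So every good $\omega$ has an $i$ with $J_i(\omega)\ge v/(50(mb)^4)$, and
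\begin{equation}\label{eq:J}
\sum_i\E_\omega J_i^2\ge10^{-4}v^3(mb)^{-8}.
\end{equation}

On the other hand, $J_i^2$ is a mean over two independent draws, which use four positions in the $i$th list. These fail to be distinct with probability at most $6/B$, and that event contributes at most $6\tau_i/B$ to $\E_\omega J_i^2$. When they are distinct, we can replace $\phi_i$ by its mean $\bar\phi$ over $x_i$ and $x_i'$. In every other coordinate, the two draws use the same position with probability $1/B$, and otherwise have independent values. This case thus contributes at most $\sum_TB^{-|T|}\|\bar\phi_T\|_2^2\le\tau_i^2+\tau_i/B$, as $0\le\bar\phi\le1$. If all influences were below $m^{-10}$, we would get
\[
\sum_i\E_\omega J_i^2\le\sum_i\tau_i(\tau_i+7/B)\le18m^{-9}.
\]
Since $b=O(\log m)$, this contradicts \eqref{eq:J}.
\end{proof}

\begin{lemma}\label{lem:tree}
Let $m$ be large in terms of $\varepsilon$. Suppose that $G$ has degree at most $m$ and that $\E\dist(G,\{0,1\})^2\le m^{-23C_0m}$. Then $\Omega$ can be partitioned into cells, each obtained by fixing at most $m^{13}$ coordinates, so that the cells on which the mean of $G$ is within $\varepsilon/2$ of $\{0,1\}$ have total measure at least $1/2$.
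\end{lemma}

\begin{proof}
Start with the single cell $\Omega$. Suppose that a cell has fewer than $m^{13}$ fixed coordinates, and that the restriction of $G$ to it has a coordinate of influence at least $m^{-10}$. Then split the cell along that coordinate, and repeat as long as possible. A split removes the influence of the chosen coordinate and preserves the other influences on average. The initial sum of influences is at most $m\Var G\le m$. So the cell of a random point is split at most $m^{11}$ times on average, and the cells with $m^{13}$ fixed coordinates have measure at most $m^{-2}$.

By Markov's inequality, the cells on which $\dist(G,\{0,1\})^2$ has mean above $m^{-22C_0m}$ have measure at most $m^{-m}$. On each cell of neither kind, Lemma \ref{lem:inf} shows that $G$ has variance below $\varepsilon^2/16$. Its mean there is within $\varepsilon/4+m^{-11C_0m}\le\varepsilon/2$ of $\{0,1\}$.
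\end{proof}

\section{Existence of heavy progressions}\label{sec:main}

\begin{theorem}\label{thm:main}
For every $0<\varepsilon\le1/10$ there are positive constants $c$, $C$ and $k_0$ with the following property. Let $k\ge k_0$, and let $A\subseteq[n]$ have density $\alpha=|A|/n\in[\varepsilon,1-\varepsilon]$.
\begin{enumerate}
\item[(i)] If $n\ge\exp((\log k)^C)$, some $k$-term progression $P\subseteq[n]$ has $|A\cap P|\ge\alpha k+k^{1/2-\varepsilon}$.
\item[(ii)] If $n\ge\exp(k^\varepsilon)$, some $k$-term progression $P\subseteq[n]$ has $|A\cap P|\ge\alpha k+c\sqrt k$.
\end{enumerate}
\end{theorem}

\begin{proof}
Suppose not. Then $f=1_A-\alpha$ is $K$-light, with $K=k^{1/2-\varepsilon}$ in (i) and $K=c\sqrt k$ in (ii). Put $C_1=46C_0+34$. We first choose $y$ and $m$, with $m$ large in terms of $\varepsilon$, so that Theorem \ref{thm:approx} gives an integer $0\le z\le n-W$ with
\begin{equation}\label{eq:delta}
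\Delta(z)+|\beta(z)|\le\delta:=m^{-C_1m}.
\end{equation}

For (i), take $y=(\log k)^\kappa$ and $m=1+\lceil\log D/\log y\rceil$. Then $m\to\infty$ with $k$, and $m^m=D^{1/\kappa+o(1)}$. Choose $\kappa=\kappa(\varepsilon)$ so large that $5^mm^{C_1m}\le k^{\varepsilon/2}$ for large $k$. We have $W^{10}\le\exp((\log k)^{\kappa+16})$, so we set $C=\kappa+16$. The bound in Theorem \ref{thm:approx} is $O(5^mk^{-8\varepsilon/9})$, which gives \eqref{eq:delta}.

For (ii), take $y=k^{\varepsilon/2}$, and let $m\ge1+2(3R+2)/\varepsilon$ be a sufficiently large integer depending only on $\varepsilon$. Then $W^{10}\le\exp(k^\varepsilon)\le n$ and $\Lambda=1$. The bound in Theorem \ref{thm:approx} is $O(5^mc)$, which gives \eqref{eq:delta} if $c$ is small enough.

In both cases, let $G=\alpha+g_z$ and $X=|G-1_A|=|f-g_z|$. Since $1_A$ takes only the values $0$ and $1$, we have $|G^2-G|\le X(X+1)$. Also, $\dist(t,\{0,1\})\le2|t^2-t|$ for all real $t$. The function $(G^2-G)^2$ has degree at most $4m$, so its mean on $\Omega$ equals its mean under $\nu_z$. By the Cauchy--Schwarz inequality and Lemma \ref{lem:window}(iii),
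\[
\E_\Omega\dist(G,\{0,1\})^2\le4\,\E_{\nu_z}X^2(X+1)^2
\le4\sqrt\delta\,\bigl(\E_{\nu_z}(X+1)^6\bigr)^{1/2}\le2^{17m}\sqrt\delta\le m^{-23C_0m}.
\]

Take the partition of Lemma \ref{lem:tree}. Each cell $Q$ is a residue class modulo some $M_S$ with $|S|\le m^{13}$. Since $m^{13}+m\le\ell$, both the measure of $Q$ and the mean $\bar G(Q)$ of $G$ on $Q$ are the same for $\nu_z$ as for $\Omega$. As $\alpha\in[\varepsilon,1-\varepsilon]$, the cell $Q$ of a random point satisfies
\[
\E|\bar G(Q)-\alpha|\ge\varepsilon/4 .
\]
Let $\bar f(Q)$ be the $\nu_z$-mean of $f$ on $Q$. It is at most $2\eta$, by Lemma \ref{lem:window}(i), and its expectation is $\beta(z)$. Hence $\E|\bar f(Q)|\le4\eta+\delta$, and
\[
\E|\bar G(Q)-\alpha|\le\E|\bar f(Q)|+\E_{\nu_z}X\le4\eta+\delta+\sqrt\delta<\varepsilon/4 .
\]
This contradiction proves the theorem.
\end{proof}

\begin{corollary}\label{cor:rs}
Let $r,s$ be positive integers and $\varepsilon>0$. There are $c,C>0$ such that, for all large $k$, every $f:[n]\to\{-r,s\}$ with $f([n])=0$ has $k$-term progressions $P,P'$ with $f(P)\ge K$ and $f(P')\le-K$. Here one can take $K=k^{1/2-\varepsilon}$ if $n\ge\exp((\log k)^C)$, and $K=c\sqrt k$ if $n\ge\exp(k^\varepsilon)$.
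\end{corollary}

\begin{proof}
The set $A=f^{-1}(s)$ has density $\alpha=r/(r+s)$, and $f=(r+s)(1_A-\alpha)$. Decrease $\varepsilon$ if necessary, and apply Theorem \ref{thm:main} to $A$ and to its complement.
\end{proof}

The usual random construction shows that the exponent $1/2$ in Theorem \ref{thm:main}(i) cannot be increased.

\begin{proposition}\label{prop:sharp}
For $k\ge2$ and even $n$, there is a zero-sum $f:[n]\to\{-1,1\}$ with $|f(P)|<2\sqrt{k\log n}$ for every $k$-term progression $P$.
\end{proposition}

\begin{proof}
Choose $f$ uniformly among the zero-sum sequences. By Hoeffding's inequality for sampling without replacement, a given $P$ fails with probability at most $2/n^2$. There are fewer than $n^2/2$ progressions.
\end{proof}

The restriction to two values was used only in the final step. It cannot be replaced by bounds on the size of $f$.

\begin{example}\label{ex:real}
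Let $n\ge k^2$. For each prime $p\in[k^{2/3},2k^{2/3}]$, choose a residue $r_p$ independently and uniformly, and put
\[
f_0(x)=\sum_p\Bigl(\frac1p-1_{x\equiv r_p\ ({\rm mod}\ p)}\Bigr).
\]
On a $k$-term progression of difference $d$, the primes $p\nmid d$ contribute independent terms of mean zero and modulus at most $1$. At most $\log n$ of the primes divide $d$, and each contributes at most $k^{1/3}$. By the Hoeffding and Chernoff bounds, some choice has $|f_0|\ll\log n$ and all these weights bounded above by $O(k^{1/3}\log n)$. The mean of $f_0$ is $O(k^{2/3}/n)$, and its mean square is $\gg1/\log k$. Subtracting the mean and dividing by a multiple of $\log n$, we get an $O(k^{1/3})$-light function of mean square $\gg(\log n)^{-3}$. For quasi-polynomial $n$, this mean square is $k^{-o(1)}$.
\end{example}

\section{Applications and open problems}\label{sec:last}

\subsection{Applications}

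\noindent\textbf{Application 1.} Roth's theorem shows that some colour of a colouring is irregularly distributed. Theorem \ref{thm:main}, applied to a colour class and to its complement, lets us choose both the colour and the direction.

\begin{corollary}
Let $\varepsilon$, $c$ and $k_0$ be as in Theorem \ref{thm:main}, and let $k\ge k_0$ and $n\ge\exp(k^\varepsilon)$. Colour $[n]$ with $r$ colours, where $2\le r\le1/\varepsilon$, using all of them equally often. Then every colour occurs at least $k/r+c\sqrt k$ times on some $k$-term progression, and at most $k/r-c\sqrt k$ times on another.
\end{corollary}

\noindent\textbf{Application 2.} Small sets that contain a fixed proportion of every $k$-term progression are an ingredient in the lower bounds of Fox and Hunter \cite{FH} for van der Waerden numbers. The density of such a set must exceed that proportion by a definite amount.

\begin{corollary}
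Let $\varepsilon$ and $c$ be as in Theorem \ref{thm:main}, let $k$ be large, and let $n\ge\exp(k^\varepsilon)$ and $2\varepsilon\le\delta\le1-2\varepsilon$. If $B\subseteq[n]$ contains at least $\delta k$ terms of every $k$-term progression in $[n]$, then $|B|\ge(\delta+c/\sqrt k)\,n$.
\end{corollary}

\begin{proof}
Counting in disjoint blocks gives $|B|\ge\delta(n-k)\ge\varepsilon n$. If $|B|>(1-\varepsilon)n$, we are done. Otherwise, apply Theorem \ref{thm:main}(ii) to $[n]\setminus B$.
\end{proof}

\subsection{Open problems}

Theorem \ref{thm:res} needs only a polynomial length. The quasi-polynomial length in Theorem \ref{thm:main}(i) comes from the moduli $M_S$, in particular from treating the primes up to $(\log k)^\kappa$ as one coordinate and from the number of splits in Lemma \ref{lem:tree}. We expect that this cost can be avoided.

\begin{conjecture}\label{conj}
Theorem \ref{thm:main}(i) holds for $n\ge k^{C(\varepsilon)}$.
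\end{conjecture}

For $n=\exp(k^\varepsilon)$, a factor of order $k^{\varepsilon/2}$ separates Theorem \ref{thm:main}(ii) from Proposition \ref{prop:sharp}. Our argument uses only three moments and stops at the order $\sqrt k$.

\begin{problem}
Does Theorem \ref{thm:main}(ii) hold for every constant $c$, once $k$ is large in terms of $c$ and $\varepsilon$?
\end{problem}

\end{document}
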